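\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Canonical Blocks for Unitary Congruence and *Congruence\\
from a Single Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof of two theorems of Horn and Sergeichuk: the canonical
form under unitary congruence of a complex matrix $A$ for which $\bar{A}A$ is
normal, and the canonical form under unitary *congruence when $A^{2}$ is
normal. In each case, a suitably chosen singular vector of $A$ generates a
canonical direct summand, and uniqueness follows by counting eigenvectors. The
argument needs only the spectral theorem, and it makes no distinction between
singular and nonsingular matrices.
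\end{abstract}

\section{Introduction}

Horn and Sergeichuk \cite{HS} showed that if $\bar{A}A$ (respectively, $A^{2}$)
is normal, then a unitary congruence (respectively, a unitary *congruence)
reduces $A$ to an essentially unique direct sum of 1-by-1 blocks and 2-by-2
blocks with zero diagonal. Their proof splits off a singular part by
regularization, block diagonalizes the remainder with the help of its cosquare
or *cosquare, and then applies separate factorization theorems to symmetric,
skew-symmetric, Hermitian, and general blocks. A shorter proof for *congruence,
based on Schur triangularization and the singular value decomposition, is in
\cite{FHS}.

We prove both theorems together and use none of these reductions. Let $T$ be
the map $v\mapsto A\bar{v}$ or $v\mapsto Av$, and let $T^{\dagger}$ be its
adjoint. If $T^{2}$ is normal, then $T^{2}$ and $T^{\dagger}T$ have a common
eigenvector $x$ with $Tx\neq0$ (unless $A=0$). The span of $x$ and $Tx$ is
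invariant under both $T$ and $T^{\dagger}$, and one inner product tells us which
canonical block it contributes. Common eigenvectors of the same two operators
also count the blocks, which gives uniqueness.

Existence is proved in Section \ref{Splitting}. Uniqueness and the converses
are proved in Section \ref{Forms}. The final section identifies the ideas that
we have borrowed.

\section{Notation and definitions}

We write $M_{n}$ for the $n$-by-$n$ complex matrices and $\Vert v\Vert$ for the
Euclidean norm, and we let
\[
H(\mu)=\begin{bmatrix}0&1\\ \mu&0\end{bmatrix},\qquad\mu\in\mathbb{C}.
\]
The spectral theorem is used in the following form: if $N\in M_{n}$ is normal,
then $\mathbb{C}^{n}$ is the orthogonal direct sum of its eigenspaces, and
$Nv=\lambda v$ if and only if $N^{\ast}v=\bar{\lambda}v$.

One symbol lets us treat two cases at once. For a scalar, vector, or matrix
$X$, put
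\[
\tilde{X}=\bar{X}\ \text{ in the \emph{congruence case}},\qquad
\tilde{X}=X\ \text{ in the \emph{*congruence case}}.
\]
We say that $A\in M_{n}$ is \emph{equivalent} to $U^{\ast}A\tilde{U}$ whenever
$U$ is unitary. This relation is \emph{unitary congruence} in the first case
and \emph{unitary *congruence} in the second.

Associate with $A$ two matrices and two maps on $\mathbb{C}^{n}$:
\[
N=A\tilde{A},\qquad P=\tilde{A}^{\ast}\tilde{A},\qquad
Tv=A\tilde{v},\qquad T^{\dagger}v=\tilde{A}^{\ast}\tilde{v}.
\]
Since $A\bar{A}$ is the conjugate of $\bar{A}A$, the hypothesis in both cases is
that $N$ is normal. The matrix $P$ is positive semidefinite. The maps $T$ and
$T^{\dagger}$ are conjugate linear in the congruence case and linear in the
*congruence case. Substitution in the definitions gives
\begin{equation}
T^{2}=N,\qquad(T^{\dagger})^{2}=N^{\ast},\qquad T^{\dagger}T=P,\qquad
\Vert Tv\Vert^{2}=v^{\ast}Pv,\label{products}
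\end{equation}
and
\begin{equation}
u^{\ast}(Tv)=\widetilde{(T^{\dagger}u)^{\ast}v}.\label{adjoint}
\end{equation}

If $U=[u_{1}~\cdots~u_{n}]$ is unitary, then
$U^{\ast}A\tilde{U}=[u_{i}^{\ast}(Tu_{j})]$ is the matrix of $T$ in the basis
$u_{1},\ldots,u_{n}$. Replacing $A$ by this matrix replaces $(P,N)$ by
$(U^{\ast}PU,U^{\ast}NU)$.

A subspace is \emph{reducing} if it is invariant under $T$ and $T^{\dagger}$.
By (\ref{adjoint}), its orthogonal complement is then invariant under $T$.
Thus, if $B$ is the matrix of $T$ in an orthonormal basis of a reducing
subspace, then $A$ is equivalent to $B\oplus A'$, in which $A'$ may be absent.

\section{Splitting off a block}\label{Splitting}

The following lemma says that a suitable pair of singular vectors is
interchanged, up to scalar factors, by both $T$ and $T^{\dagger}$.

\begin{lemma}\label{Pair}
Let $A\in M_{n}$ be nonzero and suppose that $N$ is normal. There are unit
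vectors $x,y$ and scalars $\tau>0$ and $\mu\in\mathbb{C}$, with $|\mu|\leq1$,
such that
\begin{equation}
Tx=\tau y,\qquad Ty=\tau\mu x,\qquad T^{\dagger}y=\tau x,\qquad
T^{\dagger}x=\tau\bar{\tilde{\mu}}y.\label{four}
\end{equation}
\end{lemma}

\begin{proof}
Let $E_{\lambda}=\{v:Nv=\lambda v\}=\{v:N^{\ast}v=\bar{\lambda}v\}$. Each of $T$
and $T^{\dagger}$ commutes with its own square, so for $v\in E_{\lambda}$ we
have
\[
N(Tv)=T(\lambda v)=\tilde{\lambda}\,Tv\quad\text{and}\quad
N^{\ast}(T^{\dagger}v)=T^{\dagger}(\bar{\lambda}v)
=\bar{\tilde{\lambda}}\,T^{\dagger}v.
\]
Thus $T$ and $T^{\dagger}$ map $E_{\lambda}$ into $E_{\tilde{\lambda}}$, and
$P=T^{\dagger}T$ maps $E_{\lambda}$ into itself. Since $\mathbb{C}^{n}$ is the
direct sum of these subspaces, the largest eigenvalue $\tau^{2}>0$ of $P$ has a
unit eigenvector $x$ in some $E_{\lambda}$.

Take $\tau>0$, and let $\mu=\lambda/\tau^{2}$ and
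$y=\tau^{-1}Tx\in E_{\tilde{\lambda}}$. By (\ref{products}), $\Vert y\Vert=1$,
\[
Ty=\tau^{-1}Nx=\tau\mu x,\qquad T^{\dagger}y=\tau^{-1}Px=\tau x,
\]
and hence
\[
T^{\dagger}x=\tau^{-1}(T^{\dagger})^{2}y=\tau^{-1}N^{\ast}y
=\tau\bar{\tilde{\mu}}y.
\]
Finally, $\tau^{2}|\mu|^{2}=\Vert Ty\Vert^{2}=y^{\ast}Py\leq\tau^{2}$.
\end{proof}

\begin{theorem}\label{Existence}
Let $A\in M_{n}$ and suppose that $N$ is normal. Then $A$ is equivalent to a
direct sum of blocks of the following types, in which $\tau>0$:
\begin{align}
&[\sigma],\ \sigma\geq0,&&\tau H(\mu),\ |\mu|\leq1,\ \mu\neq1
&&\text{(congruence case);}\label{listC}\\
&[\lambda],\ \lambda\in\mathbb{C},&&\tau H(\mu),\ |\mu|<1
&&\text{(*congruence case).}\label{listS}
\end{align}
\end{theorem}

\begin{proof}
If $A$ is equivalent to $B\oplus A'$, then $B\tilde{B}\oplus A'\tilde{A}'$ is
normal, and so is $A'\tilde{A}'$. By induction on $n$, it suffices to find one
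nonzero reducing subspace on which $T$ has a listed matrix in some orthonormal
basis. We may assume that $A\neq0$. Lemma \ref{Pair} provides the reducing
subspace $W=\operatorname{span}\{x,y\}$.

Let $c=x^{\ast}y$. From (\ref{adjoint}) and (\ref{four}) we obtain
\[
\tau c=x^{\ast}(Tx)=\widetilde{(T^{\dagger}x)^{\ast}x}=\tau\mu\bar{\tilde{c}}.
\]
That is, $c=\mu c$ in the congruence case and $c=\mu\bar{c}$ in the *congruence
case. If $\mu\neq1$ (respectively, $|\mu|<1$), it follows that $c=0$. Then $y,x$
is an orthonormal basis of $W$, and the matrix of $T$ in this basis is
$\tau H(\mu)$.

If $\mu=1$ (respectively, $|\mu|=1$), then (\ref{four}) shows that
$T^{\dagger}=\bar{\mu}T$ on $W$, so any eigenvector of $T$ in $W$ spans a
reducing subspace. In the *congruence case $T$ is linear, so such an
eigenvector exists and gives a block $[\lambda]$. In the congruence case, let
$z=x+y$ if this vector is nonzero, and let $z=ix$ if $y=-x$. Either way
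$Tz=\tau z$, so $z/\Vert z\Vert$ gives the block $[\tau]$.
\end{proof}

\section{Canonical forms}\label{Forms}

For each of our blocks, both $P$ and $N$ are diagonal:
\begin{equation}
\begin{array}{c|cc}
A&P&N\\ \hline
[a]&[\,|a|^{2}\,]&[a\tilde{a}]\rule{0pt}{2.6ex}\\
\tau H(\mu)&\tau^{2}\operatorname{diag}(|\mu|^{2},1)
&\tau^{2}\operatorname{diag}(\tilde{\mu},\mu)\rule{0pt}{2.6ex}
\end{array}\label{table}
\end{equation}
Consequently, $N$ is normal whenever $A$ is equivalent to a direct sum of such
blocks. The same table shows how to count the blocks with $|\mu|<1$.

\begin{lemma}\label{Count}
Suppose that $A$ is equivalent to a direct sum of blocks from (\ref{listC}) or
(\ref{listS}), according to the case. Let $\tau>0$ and $|\mu|<1$. The number of
summands equal to $\tau H(\mu)$ is
\[
\dim\{v:Pv=\tau^{2}v\text{ and }Nv=\tau^{2}\mu v\},
\]
so it is determined by $A$.
\end{lemma}

\begin{proof}
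Equivalence does not change this dimension, so we may take $A$ to be the direct
sum. Then $P=[p_{ij}]$ and $N=[n_{ij}]$ are diagonal, and the dimension is the
number of indices $j$ such that $(p_{jj},n_{jj})=(\tau^{2},\tau^{2}\mu)$. For
any such index, $p_{jj}>|n_{jj}|$. By (\ref{table}), this inequality fails in a
1-by-1 block and in the first position of a listed 2-by-2 block. In the second
position of a 2-by-2 block, $(p_{jj},n_{jj})=(\tau^{2},\tau^{2}\mu)$ if and only
if that block is $\tau H(\mu)$.
\end{proof}

The next two theorems are Theorems 7.1 and 7.2 of \cite{HS}.

\begin{theorem}\label{Congruence}
Let $A\in M_{n}$. Then $\bar{A}A$ is normal if and only if $A$ is unitarily
congruent to a direct sum of blocks of the types
\begin{equation}
[\sigma]\quad\text{and}\quad\tau H(\mu),\qquad
\sigma\geq0,\ \tau>0,\ \mu\in\mathbb{C},\ \mu\neq1.\label{blocksC}
\end{equation}
Two such direct sums are unitarily congruent if and only if one is obtained
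from the other by permuting blocks and making replacements
\begin{equation}
\tau H(\mu)\longrightarrow\tau|\mu|H(\mu^{-1}),\qquad\mu\neq0.\label{swap}
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{Existence} and (\ref{table}).
Permuting blocks is a unitary congruence, and so is (\ref{swap}): if
$\alpha^{2}=|\mu|/\mu$ and $V=\alpha H(1)$, then $V$ is unitary and
$VH(\mu)V^{T}=|\mu|H(\mu^{-1})$.

Now suppose that $A$ is unitarily congruent to a direct sum of blocks
(\ref{blocksC}). Use (\ref{swap}) to arrange that every $|\mu|\leq1$. Lemma
\ref{Count} determines the blocks with $|\mu|<1$. Delete the eigenvalues that
they contribute to $N$. By (\ref{table}), what remains is one nonnegative
eigenvalue $\sigma^{2}$ for each block $[\sigma]$, and one pair
$\tau^{2}\mu,\tau^{2}\bar{\mu}$ outside $[0,\infty)$ for each block
$\tau H(\mu)$ with $|\mu|=1\neq\mu$. These eigenvalues determine the remaining
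blocks up to replacement of $\mu$ by $\bar{\mu}=\mu^{-1}$, which is an instance
of (\ref{swap}).
\end{proof}

The rescaling of $\tau$ in (\ref{swap}) is left implicit in the arXiv version of
\cite{HS}. It is forced by invariance of the singular values $\tau$ and
$\tau|\mu|$.

\begin{theorem}\label{StarCongruence}
Let $A\in M_{n}$. Then $A^{2}$ is normal if and only if $A$ is unitarily
*congruent to a direct sum of blocks of the types
\[
[\lambda]\quad\text{and}\quad\tau H(\mu),\qquad
\lambda,\mu\in\mathbb{C},\ \tau>0,\ |\mu|<1.
\]
Apart from their order, the blocks are determined by $A$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{Existence} and (\ref{table}).
Lemma \ref{Count} determines the 2-by-2 blocks. When their eigenvalues are
deleted from those of $A$, the entries of the 1-by-1 blocks remain.
\end{proof}

For completeness, we derive the triangular variant \cite[Theorem 7.4]{HS}. Let
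$\mathcal{D}_{+}=\{z:\operatorname{Re}z>0\}\cup\{it:t\geq0\}$, which contains
exactly one square root of each complex number.

\begin{theorem}\label{Triangular}
Theorem \ref{StarCongruence} remains valid if its 2-by-2 blocks are replaced by
\[
\begin{bmatrix}\nu&r\\0&-\nu\end{bmatrix},\qquad\nu\in\mathcal{D}_{+},\ r>0.
\]
\end{theorem}

\begin{proof}
The equations $\nu^{2}=\tau^{2}\mu$ and $r=\tau(1-|\mu|)$ define a bijection
between the two sets of parameters. Indeed, given $\nu$ and $r$, they force
$\tau$ to be the unique positive root of $\tau^{2}-r\tau=|\nu|^{2}$, and then
$\mu=\nu^{2}/\tau^{2}$ has modulus $1-r/\tau<1$. The matrix
\[
S=\begin{bmatrix}\tau&\bar{\nu}\\-\nu&\tau\end{bmatrix}
\quad\text{satisfies}\quad
\begin{bmatrix}\nu&r\\0&-\nu\end{bmatrix}S
=\begin{bmatrix}\tau|\mu|\nu&\tau^{2}\\ \nu^{2}&-\tau\nu\end{bmatrix}
=S\,\tau H(\mu)
\]
and is a positive multiple of a unitary matrix, so corresponding blocks are
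unitarily *congruent.
\end{proof}

If $A^{T}=\pm A$, then $\bar{A}A=\pm A^{\ast}A$ is normal, and each block in
Theorem \ref{Congruence} inherits the symmetry of $A$. Only blocks $[\sigma]$
occur if $A$ is symmetric, and only $[0]$ and $\tau H(-1)$ occur if $A$ is skew
symmetric. Thus, the Autonne--Takagi and Hua factorizations, which are
ingredients of the proof in \cite{HS}, are consequences of the proof given here.

\section{Remarks on earlier work}

Theorems \ref{Congruence}--\ref{Triangular} are due to Horn and Sergeichuk
\cite{HS}; only the proof is offered as new. We have not considered their
results on unitary wildness.

Matrices with $\bar{A}A$ normal were studied earlier by Herbut, Loncke, and
Vuji\v{c}i\'{c} \cite{HLV}. Radjavi and Rosenthal \cite{RR} described the square
roots of normal operators on Hilbert space; their model is an operator version
of Theorem \ref{Triangular}. Ikramov and Fassbender \cite{IF} obtained a
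reduction to blocks of sizes one and two under unitary congruence by exploiting
the analogy between the equations $X^{2}=B$ and $X\bar{X}=B$. We have not
examined the full texts of \cite{HLV} and \cite{IF}, and we make no detailed
comparison with them.

Futorny, Horn, and Sergeichuk \cite{FHS} proved Theorem \ref{Triangular} by
computing an ordered Schur form, reducing its nilpotent part, and taking
singular value decompositions of the off-diagonal blocks. They established
uniqueness by analyzing the unitary matrices that intertwine two reduced forms,
and then deduced Theorem \ref{StarCongruence}. They did not treat unitary
congruence. The matrix $S$ in our last proof is theirs. The counterpart of the
Schur form for unitary congruence is due to Youla \cite{Youla}; see
\cite[Section 4.4]{HJ} and its problems. Our argument needs neither triangular
form.

The method closest to ours is Wigner's \cite{Wigner}, who decomposed an
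antiunitary $T$ by pairing an eigenvector $x$ of $T^{2}$ with $Tx$. Herbut and
Vuji\v{c}i\'{c} \cite{HV} extended this to conjugate linear maps with
$T^{\dagger}T=TT^{\dagger}$. For expositions see \cite[Section 4.2]{Uhlmann} and
\cite{Varjas}; the latter uses a common eigenvector of $T^{2}$ and
$T^{\dagger}T$ and a Kramers-type orthogonality computation, as we do. An
infinite-dimensional theory is in \cite{Schmudgen}. These works assume that $T$
itself is normal, which excludes every block $\tau H(\mu)$ with $|\mu|<1$. The
point of Lemma \ref{Pair} is that the pairing survives when only $T^{2}$ is
normal: the identity $T^{\dagger}x=\tau^{-1}N^{\ast}y$ replaces normality of
$T$, for linear and conjugate linear maps alike.

The first paragraph of the proof of Lemma \ref{Pair} is the usual
finite-dimensional argument for Fuglede's theorem \cite{Fuglede}. Commutation
identities of the kind that it yields are in \cite[Theorems 5.2 and 5.5]{HS}.
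The choice between $x+y$ and $ix$ in Theorem \ref{Existence} is a standard step
in proofs of the Autonne--Takagi factorization.

\begin{thebibliography}{99}

\bibitem{Fuglede} B. Fuglede, A commutativity theorem for normal operators,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950) 35--40.

\bibitem{FHS} V. Futorny, R. A. Horn, and V. V. Sergeichuk, Classification of
squared normal operators on unitary and Euclidean spaces, \emph{J. Math. Sci.}
155 (2008) 950--955; arXiv:0710.0954.

\bibitem{HLV} F. Herbut, P. Loncke, and M. Vuji\v{c}i\'{c}, Canonical form for
matrices under unitary congruence transformations. II: Congruence-normal
matrices, \emph{SIAM J. Appl. Math.} 26 (1974) 794--805.

\bibitem{HV} F. Herbut and M. Vuji\v{c}i\'{c}, Basic algebra of antilinear
operators and some applications. I, \emph{J. Math. Phys.} 8 (1967) 1345--1354.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
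Cambridge University Press, 2013.

\bibitem{HS} R. A. Horn and V. V. Sergeichuk, Canonical forms for unitary
congruence and *congruence, \emph{Linear Multilinear Algebra} 57 (2009)
777--815. Theorem numbers refer to arXiv:0710.1530.

\bibitem{IF} Kh. D. Ikramov and H. Fassbender, Quadratically normal and
congruence-normal matrices, \emph{Zap. Nauchn. Sem. POMI} 367 (2009) 45--66.

\bibitem{RR} H. Radjavi and P. Rosenthal, On roots of normal operators,
\emph{J. Math. Anal. Appl.} 34 (1971) 653--664.

\bibitem{Schmudgen} K. Schm\"{u}dgen, Antilinear normal operators on Hilbert
space, arXiv:2606.05943.

\bibitem{Uhlmann} A. Uhlmann, Anti- (conjugate) linearity, arXiv:1507.06545.

\bibitem{Varjas} D. Varjas, Generalizations of the Pfaffian to
non-antisymmetric matrices, arXiv:2209.02578.

\bibitem{Wigner} E. P. Wigner, Normal form of antiunitary operators,
\emph{J. Math. Phys.} 1 (1960) 409--413.

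\bibitem{Youla} D. C. Youla, A normal form for a matrix under the unitary
congruence group, \emph{Canad. J. Math.} 13 (1961) 694--704.

\end{thebibliography}

\end{document}
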